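\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\sh}{{\sqcup\mkern-3mu\sqcup}}
\newcommand{\bsh}{\mathbin{\sh}}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title{The integral-series identity of multiple zeta values\\
and logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaneko and Yamamoto that,
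under the double shuffle relation, their integral-series identity is
equivalent to the regularization theorem and to its zeta-star version.
The two sides of the identity turn out to be the logarithmic derivatives
of two generating series, and the two star regularizations are the
inverses of the same series. All three statements then reduce to one
equation. A complete proof of the identity itself is included.
\end{abstract}

\section{Introduction}
For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, the sums
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}
\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
are called multiple zeta values (MZVs). Allowing equalities among the
$m_i$ gives the multiple zeta-star values.

Kaneko and Yamamoto \cite{KY} found a family of linear relations of MZVs,
the \emph{integral-series identity}
\[
\zeta\bigl(\mu(\bk,\bl)\bigr)=
\sum_{0<m_1<\cdots<m_r=n_s\ge\cdots\ge n_1>0}
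\frac1{m_1^{k_1}\cdots m_r^{k_r}n_1^{l_1}\cdots n_s^{l_s}},
\]
whose left-hand side is an integral attached to a labeled poset.
Nothing divergent occurs in it. Nevertheless they proved
\cite[Theorem 4.6]{KY} that, for any solution of the double shuffle
relation, this identity is equivalent to the regularization theorem of
Ihara, Kaneko and Zagier \cite{IKZ}, and also to a regularization theorem
for zeta-star values.

Their proof of the equivalence uses four alternating identities among
words and two exponential formulas \cite[Lemmas 5.1 and 5.2]{KY}.
It then treats four implications separately, two by induction on the depth
and two by splitting off the final $1$'s of an index.
Later proofs of regularization theorems, such as those in \cite{KXY,S},
concern the actual values and involve analysis. We know of no other
proof of the formal equivalence.

In this paper we prove the equivalence by a single computation, with no
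induction. Let $F$ and $G$ be the generating series, in noncommuting
variables $y_1,y_2,\ldots$, of the shuffle and the harmonic regularized
values. Let $\partial$ be the differential which treats $y_1$ as a
constant. Our observation is that the integral-series identity is the
equation
\[
\partial F\cdot F^{-1}=\partial G\cdot G^{-1}.
\]
Hence it says that $F$ and $G$ differ by a ``constant'' factor, that is,
by a power series in $y_1$. This is the regularization theorem.
Taking inverses of both sides gives the star-regularization theorem.
The only combinatorial input is one telescoping sum, which serves for
integrals and series alike.

Several ingredients are known. The generating-series form of the
regularization theorem goes back to Racinet \cite{Ra}; see also
\cite[\S2]{HMS1}. Our telescoping sum is the argument behind the
identities $(A_\sh)$ and $(A_*)$ of \cite[Lemma 5.2]{KY}, carried out once
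for both (compare \cite[\S4]{HMS2} for series). The other two identities
of that lemma are not needed. The formula for $G^{-1}$ is the antipode
formula of the harmonic algebra \cite{H2}. The expansion of a logarithmic
derivative in hooks has a classical model in the expansion of
noncommutative power sums in ribbon Schur functions \cite{GKL}.
What we add is the reading of the integral-series identity as a
differential equation, and the resulting proof.

To make the paper self-contained, we also prove the identity for $\zeta$
(Theorem \ref{thm:IS}) and a supplement on the two product formulas
(Theorem \ref{thm:products}). For these two we claim no new idea.
The first is the successive integration of \cite{Y}, \cite{KY} and
\cite[\S6]{NPY}, arranged as one rule per edge. The second is the
induction of \cite[\S5.3]{KY}.

Notation is fixed in \S\ref{sec:notation} and \S\ref{sec:ribbon}.
The theorems are stated in \S\ref{sec:main}, where Theorem \ref{thm:IS}
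is also proved. The new argument is in \S\ref{sec:proof}.

\section{Notation and algebraic setting}\label{sec:notation}
We keep the conventions of \cite{KY}. An \emph{index} is a tuple
$\bk=(k_1,\ldots,k_r)$ of positive integers, of \emph{depth}
$\dep\bk=r\ge0$. It is \emph{admissible} if it is empty or $k_r\ge2$.
Put
\[
\frH=\Q\langle e_0,e_1\rangle,\qquad \frH^1=\Q+e_1\frH,\qquad
\frH^0=\Q+e_1\frH e_0,
\]
and $e_k=e_1e_0^{k-1}$ for $k\ge1$. We identify $\bk$ with the word
$e_{k_1}\cdots e_{k_r}$. The indices then form a basis of $\frH^1$, the
admissible ones form a basis of $\frH^0$, and $\zeta$ becomes a linear map
$\frH^0\to\R$ with $\zeta(1_{\frH})=1$.

The \emph{shuffle product} $v\bsh w$ of two words in $e_0,e_1$ is the sum
of all their interleavings. The \emph{harmonic product} on $\frH^1$ has
the empty word as its unit and satisfies
\[
e_kv*e_lw=e_k(v*e_lw)+e_l(e_kv*w)+e_{k+l}(v*w).
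\]
As in \cite{H}, we also regard elements of $\frH^1$ as power series in
commuting variables $x_1,x_2,\ldots$, through the linear injection
\begin{equation}\label{eq:qsym}
\bk\longmapsto\sum_{0<m_1<\cdots<m_r}x_{m_1}^{k_1}\cdots x_{m_r}^{k_r}.
\end{equation}
Then $*$ is the ordinary product of series: the three terms of its
recursion come from comparing the smallest subscripts in the two factors.
The map $\zeta$ is the substitution $x_m=1/m$.

Let $\bk^\star$ be the sum of the indices obtained from $\bk$ by changing
any set of commas into plus signs. As a series, it is \eqref{eq:qsym} with
$0<m_1\le\cdots\le m_r$. Define a bilinear product on $e_1\frH$ by
$ve_k\circledast we_l=(v*w)e_{k+l}$. The part of the series $ve_k$ with
largest subscript $n$ is $v(x_1,\ldots,x_{n-1},0,0,\ldots)\,x_n^k$.
So $\circledast$ multiplies the parts with the same largest subscript,
and for non-empty $\bk$ and $\bl$ we get
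\begin{equation}\label{eq:circled}
\bk\circledast\bl^\star=
\sum_{0<m_1<\cdots<m_r=n_s\ge\cdots\ge n_1>0}
x_{m_1}^{k_1}\cdots x_{m_r}^{k_r}\,x_{n_1}^{l_1}\cdots x_{n_s}^{l_s}.
\end{equation}

Let $R$ be a commutative $\Q$-algebra ($R=\R$ in \cite{KY}).
A linear map $Z\colon\frH^0\to R$ satisfies the \emph{double shuffle
relation} if it is a $\Q$-algebra homomorphism for both $\bsh$ and $*$.
The basic example is $\zeta$. For either product, $\frH^1$ is the
polynomial ring in $e_1$ over its subalgebra $\frH^0$
(\cite[Theorem 6.1]{Re}, \cite[Theorem 2.6]{H}). Hence such a $Z$ has
unique extensions
\[
Z_\sh,\ Z_*\colon\frH^1\to R[T]
\]
which send $e_1$ to $T$ and are homomorphisms for $\bsh$ and $*$
respectively. We put
\[
A(u)=\exp\Biggl(\sum_{n\ge2}\frac{(-1)^n}{n}Z(e_n)u^n\Biggr)\in R[[u]],
\]
and define $R$-linear maps $\rho,\rho^\star\colon R[T]\to R[T]$, acting on
power series coefficientwise, by
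\begin{equation}\label{eq:rho}
\rho(e^{Tu})=A(u)e^{Tu},\qquad \rho^\star(e^{Tu})=A(-u)^{-1}e^{Tu}.
\end{equation}

\section{2-posets and ribbons}\label{sec:ribbon}
A \emph{2-poset} \cite{Y} is a finite poset $X$ with a labeling
$\delta\colon X\to\{0,1\}$. It determines a sum of words and an integral:
\[
W(X)=\sum_{v_1<\cdots<v_N}e_{\delta(v_1)}\cdots e_{\delta(v_N)},\qquad
I(X)=\int\prod_{v\in X}\omega_{\delta(v)}(t_v)\in[0,\infty].
\]
The sum is over the total orders on $X$ extending the given order.
The integral is over the points of $(0,1)^X$ with $t_v<t_{v'}$ whenever
$v<v'$, and $\omega_0(t)=dt/t$, $\omega_1(t)=dt/(1-t)$.
We need only 2-posets of one special form.

\begin{defn}
A \emph{ribbon} $P$ is a non-empty sequence of positive integers
$k_1,\ldots,k_r$ with an arrow $\up$ or $\dn$ between each two neighbors.
We attach to it two elements of $\frH^1$.
\begin{enumerate}
\item[1)] For each $i$ take a chain of $k_i$ vertices, the $i$th
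\emph{block}, labeled $1,0,\ldots,0$ from the bottom. Put the top of the
$i$th block below the bottom of the next block if the $i$th arrow is
$\up$, and above it if the arrow is $\dn$. These relations generate a
2-poset $X_P$, and we set $W(P)=W(X_P)$.
\item[2)] We set $S(P)=\sum x_{m_1}^{k_1}\cdots x_{m_r}^{k_r}$, summed over
positive integers with $m_i<m_{i+1}$ if the $i$th arrow is $\up$, and
$m_i\ge m_{i+1}$ if it is $\dn$.
\end{enumerate}
\end{defn}

Here $W(P)\in\frH^1$ because all minimal vertices have label $1$.
Sorting the terms of $S(P)$ by the relative order of the $m_i$ shows that
$S(P)\in\frH^1$.

\begin{ex}\label{ex:21}
For $P=2\dn1$, the poset is $v_1<v_2>v_3$ with labels $1,0,1$.
Thus $W(P)=2e_1e_2$, while
$S(P)=\sum_{m\ge n}x_m^2x_n=e_1e_2+e_3$.
\end{ex}

For non-empty indices $\bk=(k_1,\ldots,k_r)$ and $\bl=(l_1,\ldots,l_s)$,
we have the following table.
\begin{equation}\label{eq:table}
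\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
P&W(P)&S(P)\\ \hline
k_1\up\cdots\up k_r&\bk&\bk\\
l_s\dn\cdots\dn l_1&w^\star(\bl)&\bl^\star\\
k_1{\up}\cdots{\up}k_{r-1}{\up}(k_r+l_s){\dn}l_{s-1}{\dn}\cdots{\dn}l_1
&\mu(\bk,\bl)&\bk\circledast\bl^\star
\end{array}
\end{equation}
The entries $w^\star(\bl)$ and $\mu(\bk,\bl)$ are definitions. Their
2-posets are those drawn in \cite[Example 3.4 and (4.1)]{KY}.
The entry $\bk\circledast\bl^\star$ is \eqref{eq:circled}.
We also put $w^\star(\varnothing)=1$.

We abbreviate $\bk^\up=k_1\up\cdots\up k_r$ and
$\bk^\dn=k_1\dn\cdots\dn k_r$. Inside a longer ribbon, an empty index is
omitted together with the arrow attaching it. The ribbons in the last row
of \eqref{eq:table} are exactly those of the form
\[
\bk^\up\up a\dn\bl^\dn\qquad(a\ge2;\ \bk,\bl\text{ possibly empty}),
\]
and we call them \emph{hooks} (they are the anti-hooks of \cite{NPY}).
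For a hook $P$, both $W(P)$ and $S(P)$ lie in $\frH^0$. Indeed, every
vertex of $X_P$ with label $1$ has another vertex above it, and in every
monomial of $S(P)$ the variable with the largest subscript has exponent
at least $a$.

\begin{lem}\label{lem:product}
For any ribbons $P$ and $Q$,
\begin{align*}
W(P)\bsh W(Q)&=W(P\up Q)+W(P\dn Q),\\
S(P)*S(Q)&=S(P\up Q)+S(P\dn Q).
\end{align*}
\end{lem}
\begin{proof}
The first product is a sum over the total orders extending the disjoint
union of $X_P$ and $X_Q$. In each of them, the top of the last block of
$P$ is either below or above the bottom of the first block of $Q$.
In the second product, the last summation variable $m$ of $P$ and the
first one $m'$ of $Q$ satisfy either $m<m'$ or $m\ge m'$.
\end{proof}

\section{Main theorems}\label{sec:main}
The three theorems of this section are Theorems 4.1, 4.6 and 4.8 of
\cite{KY}. We begin with the identity for the real numbers.

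\begin{thm}\label{thm:IS}
If $\bk$ and $\bl$ are non-empty indices, then
$\zeta\bigl(\mu(\bk,\bl)\bigr)=\zeta(\bk\circledast\bl^\star)$.
\end{thm}
\begin{proof}
Let $P$ be a ribbon. List the vertices of $X_P$ as $v_1,\ldots,v_N$, block
by block and each block from the bottom. The step from $v_j$ to $v_{j+1}$
stays inside a block, crosses an arrow $\up$, or crosses an arrow $\dn$.
Let $\lhd_j$ be the relation $=$, $<$ or $\ge$ accordingly. For $n\ge1$,
integrate $t_j^{n-1}dt_j$ over the range allowed by $t=t_{j+1}$, and
multiply by the form at $v_{j+1}$. In the three cases we get
\[
\frac{t^n}{n}\,\frac{dt}{t},\qquad
\frac{t^n}{n}\,\frac{dt}{1-t},\qquad
\frac{1-t^n}{n}\,\frac{dt}{1-t}.
\]
Each of these equals $\frac1n\sum t^{n'-1}dt$, summed over the positive
integers $n'$ with $n\lhd_jn'$. Start from
$\omega_1(t_1)=\sum_{n\ge1}t_1^{n-1}dt_1$, apply this rule for
$j=1,\ldots,N-1$, and integrate $t_N$ over $(0,1)$. All terms are
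non-negative, so we obtain
\[
I(X_P)=\sum_{n_1\lhd_1\cdots\lhd_{N-1}n_N}\frac1{n_1\cdots n_N}
=S(P)\big|_{x_m=1/m}.
\]
In particular, the integral of a chain spelling an admissible index is
its MZV. If $P$ is a hook, cutting the domain of $I(X_P)$ into simplices,
one for each total order, therefore gives $I(X_P)=\zeta(W(P))$.
Thus $\zeta(W(P))=\zeta(S(P))$, which is the assertion by
\eqref{eq:table}.
\end{proof}

For $Z$ satisfying the double shuffle relation, the two \emph{star
regularizations} of \cite{KY} are
\[
Z^\star_\sh(\bk)=Z_\sh\bigl(w^\star(\bk)\bigr),\qquad
Z^\star_*(\bk)=Z_*(\bk^\star).
\]

\begin{thm}\label{thm:equiv}
For a linear map $Z\colon\frH^0\to R$ satisfying the double shuffle
relation, the following conditions are equivalent:
\begin{alignat}{2}
Z_\sh(\bk)&=\rho\bigl(Z_*(\bk)\bigr)
&\quad&\text{for all $\bk$},\tag{Reg}\label{Reg}\\
Z^\star_\sh(\bk)&=\rho^\star\bigl(Z^\star_*(\bk)\bigr)
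&&\text{for all $\bk$},\tag{$\text{Reg}^\star$}\label{Regstar}\\
Z\bigl(\mu(\bk,\bl)\bigr)&=Z(\bk\circledast\bl^\star)
&&\text{for all non-empty $\bk,\bl$}.\tag{Int-Ser}\label{IS}
\end{alignat}
\end{thm}

Together with Theorem \ref{thm:IS}, this yields \cite[Theorem 1]{IKZ} and
\cite[Corollary 4.7]{KY}:

\begin{cor}
Both \eqref{Reg} and \eqref{Regstar} hold for $Z=\zeta$.
\end{cor}

In the presence of \eqref{IS}, one half of the double shuffle relation
implies the other.

\begin{thm}\label{thm:products}
Let $Z\colon\frH^0\to R$ be a linear map satisfying \eqref{IS}. Then
$Z(v\bsh w)=Z(v)Z(w)$ for all $v,w\in\frH^0$ if and only if
$Z(v*w)=Z(v)Z(w)$ for all $v,w\in\frH^0$.
\end{thm}

\section{Proofs of Theorems \ref{thm:equiv} and \ref{thm:products}}
\label{sec:proof}
\subsection{Logarithmic derivatives}
Let $B$ be a commutative ring. We use formal series over $B$ in
noncommuting letters $y_1,y_2,\ldots$, and write
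$y_\bk=y_{k_1}\cdots y_{k_r}$. A series with constant term $1$ is
invertible. Take further noncommuting letters $z_2,z_3,\ldots$, and let
$\partial$ be the $B$-linear derivation, applied term by term, with
\[
\partial y_1=0,\qquad \partial y_a=z_a\quad(a\ge2).
\]
Explicitly,
\begin{equation}\label{eq:partial}
\partial\sum_\bk c(\bk)\,y_\bk
=\sum_{\bk,\bl}\sum_{a\ge2}c(\bk,a,\bl)\,y_\bk z_ay_\bl.
\end{equation}
Sums over indices always include the empty one.

\begin{lem}\label{lem:series}
Let $f$ be a $B$-valued function on ribbons such that
\[
f(P)f(Q)=f(P\up Q)+f(P\dn Q).
\]
Put $f(\varnothing)=1$ and $F=\sum_\bk f(\bk^\up)\,y_\bk$. Then
\begin{align}
F^{-1}&=\sum_\bl(-1)^{\dep\bl}f(\bl^\dn)\,y_\bl,\label{eq:inverse}\\
\partial F\cdot F^{-1}&=\sum_{\bk,\bl}\sum_{a\ge2}
(-1)^{\dep\bl}f(\bk^\up\up a\dn\bl^\dn)\,y_\bk z_ay_\bl.\label{eq:log}
\end{align}
\end{lem}
\begin{proof}
For a ribbon $P$ and an index $\bl=(l_1,\ldots,l_s)$ we have
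\begin{equation}\label{eq:telescope}
f(P\up\bl^\up)=\sum_{i=0}^s(-1)^i
f(P\dn l_1\dn\cdots\dn l_i)\,f(l_{i+1}\up\cdots\up l_s).
\end{equation}
Indeed, put $c_i=f(P\dn l_1\dn\cdots\dn l_i\up l_{i+1}\up\cdots\up l_s)$.
The $i$th product is $c_i+c_{i+1}$ for $i<s$ and $c_s$ for $i=s$, so the
sum is $c_0$. In terms of series, \eqref{eq:telescope} reads
\[
\sum_\bl f(P\up\bl^\up)\,y_\bl
=\Biggl(\sum_\bl(-1)^{\dep\bl}f(P\dn\bl^\dn)\,y_\bl\Biggr)F.
\]
Take $P=a$, multiply on the left by $y_a$, and sum over $a\ge1$.
This gives $F-1=(1-F')F$, where $F'$ is the right-hand side of
\eqref{eq:inverse}. Hence $F'F=1$. Next take $P=\bk^\up\up a$, multiply on
the left by $y_\bk z_a$, and sum over all $\bk$ and $a\ge2$.
The left-hand side becomes $\partial F$, and \eqref{eq:log} follows.
\end{proof}

Let $F\mapsto\bar F$ be the ring homomorphism which sets
$y_2=y_3=\cdots=0$.

\begin{lem}\label{lem:unique}
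For series $F,G$ in $y_1,y_2,\ldots$ with constant term $1$,
\[
\partial F\cdot F^{-1}=\partial G\cdot G^{-1}
\iff F\bar F^{-1}=G\bar G^{-1}.
\]
\end{lem}
\begin{proof}
Write $F=GC$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
\partial F\cdot F^{-1}-\partial G\cdot G^{-1}=G\cdot\partial C\cdot F^{-1},
\end{equation}
so the first condition means $\partial C=0$. By \eqref{eq:partial}, this
says that $C$ involves only $y_1$. That is, $G^{-1}F=\bar G^{-1}\bar F$,
which is the second condition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}
By Lemma \ref{lem:product}, we may apply Lemma \ref{lem:series} with
$B=R[T]$ to the functions $Z_\sh\circ W$ and $Z_*\circ S$. Their series are
\[
F=\sum_\bk Z_\sh(\bk)\,y_\bk,\qquad G=\sum_\bk Z_*(\bk)\,y_\bk.
\]
By \eqref{eq:inverse} and \eqref{eq:table}, the coefficients of
$y_{k_r}\cdots y_{k_1}$ in $F^{-1}$ and $G^{-1}$ are
$(-1)^rZ^\star_\sh(\bk)$ and $(-1)^rZ^\star_*(\bk)$. By \eqref{eq:log},
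the coefficients of $\partial F\cdot F^{-1}$ and $\partial G\cdot G^{-1}$
are, up to the same sign, $Z(W(P))$ and $Z(S(P))$, where $P$ runs over all
hooks. Thus the three conditions read
\begin{equation}\label{eq:three}
\begin{aligned}
\text{\eqref{Reg}}:&\quad F=\rho(G),\\
\text{\eqref{Regstar}}:&\quad F^{-1}=\rho^\star(G^{-1}),\\
\text{\eqref{IS}}:&\quad \partial F\cdot F^{-1}=\partial G\cdot G^{-1}.
\end{aligned}
\end{equation}
We show that each is equivalent to $F_0=G_0$, where
\[
F_0=F\bar F^{-1},\qquad G_0=G\bar G^{-1}.
\]
For \eqref{IS}, this is Lemma \ref{lem:unique}.

The coefficients $\pm Z(W(P))$ of $\partial F\cdot F^{-1}$ lie in $R$, so
$F$ and $F|_{T=0}$ have the same logarithmic derivative. By Lemma
\ref{lem:unique} we get $F_0=F_0|_{T=0}$, that is, $F_0$ has coefficients
in $R$. For the same reason, so has $G_0$.

The $n$th shuffle power of $e_1$ is $n!\,e_1^n$, so $\bar F=e^{Ty_1}$.
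For the harmonic product, \eqref{eq:qsym} gives
\[
\sum_{n\ge0}e_1^nu^n=\prod_{m\ge1}(1+x_mu)
=\exp_*\Biggl(\sum_{n\ge1}\frac{(-1)^{n-1}}{n}e_nu^n\Biggr),
\]
where $e_1^n$ is the word of $n$ letters $e_1$. Applying $Z_*$, we find
$\bar G=A(y_1)^{-1}e^{Ty_1}$. Hence
\[
F=F_0\,e^{Ty_1},\qquad G=G_0\,A(y_1)^{-1}e^{Ty_1}.
\]
Being $R$-linear, $\rho$ and $\rho^\star$ commute with left and right
multiplication by series over $R$. So \eqref{eq:rho}, with $u=y_1$ for
$\rho$ and $u=-y_1$ for $\rho^\star$, gives
\begin{alignat*}{2}
F&=F_0\,e^{Ty_1},&\qquad \rho(G)&=G_0\,e^{Ty_1},\\
F^{-1}&=e^{-Ty_1}F_0^{-1},&\qquad \rho^\star(G^{-1})&=e^{-Ty_1}G_0^{-1}.
\end{alignat*}
Therefore the first two conditions in \eqref{eq:three} are also
equivalent to $F_0=G_0$.\qed

\begin{ex}
The coefficient of $z_2y_1$ in $\partial F\cdot F^{-1}$ is
$Z_\sh(2,1)-Z(2)T=-2Z(1,2)$. In $\partial G\cdot G^{-1}$ it is
$Z_*(2,1)-Z(2)T=-Z(1,2)-Z(3)$. This agrees with \eqref{eq:log} and Example
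\ref{ex:21}, and equating the two gives Euler's relation $Z(1,2)=Z(3)$.
\end{ex}

\begin{rem}
The argument also recovers \cite[Proposition 5.4]{KY}: it suffices to
assume \eqref{IS} for $\bk=(1,\ldots,1)$ and all non-empty $\bl$.
Under this assumption, every word occurring in \eqref{eq:leibniz} has some
$y_b$ with $b\ge2$ to the left of its letter $z_a$. Multiplying by
$G^{-1}$ on the left and by $F$ on the right, we see that the same holds
for $\partial C$. If a word of $C$ contained a letter other than $y_1$,
differentiating the first such letter would contradict this.
So $\partial C=0$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:products}}
For $\bullet\in\{\sh,*\}$ and $v,w\in\frH^0$, put
$D_\bullet(v,w)=Z(v\bullet w)-Z(v)Z(w)$. These two bilinear maps agree
when $v$ or $w$ is the empty word.

Let $\bk$ and $\bl=(l_1,\ldots,l_s)$ be non-empty admissible indices.
For $0\le i\le s$, the ribbon $P_i=\bk^\up\dn l_1\dn\cdots\dn l_i$ is a
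hook, and $\bl^i=(l_{i+1},\ldots,l_s)$ is admissible. Apply
\eqref{eq:telescope} with $P=\bk^\up$, once to $f=W$ with values in
$(\frH^1,\bsh)$ and once to $f=S$ with values in $(\frH^1,*)$.
Both left-hand sides are the index $(\bk,\bl)$, so
\[
\sum_{i=0}^s(-1)^i\,W(P_i)\bsh\bl^i=\sum_{i=0}^s(-1)^i\,S(P_i)*\bl^i.
\]
Since $Z(W(P_i))=Z(S(P_i))$ by \eqref{IS}, it follows that
\[
\sum_{i=0}^s(-1)^iD_\sh\bigl(W(P_i),\bl^i\bigr)
=\sum_{i=0}^s(-1)^iD_*\bigl(S(P_i),\bl^i\bigr).
\]
Suppose that one of $D_\sh$, $D_*$ is identically zero, and call the other
$D$. Then the sum containing $D$ vanishes. Its term for $i=0$ is
$D(\bk,\bl)$, and in all other terms the second argument has depth less
than $s$. Induction on $s$ gives $D=0$.\qed

\end{document}
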